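\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Lap}{\mathring\Delta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hp}{\mathcal H^+}

\begin{document}

\title{The null condition for semilinear waves on extremal and\\ near-extremal Reissner--Nordstr\"om black holes}
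\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove small-data global existence and decay for semilinear wave systems on extremal Reissner--Nordstr\"om under a general null condition at the event horizon, with no symmetry assumptions. The condition admits every classical null form, including the product of an angular and a transversal derivative left open by Angelopoulos and Unger \cite{AU25}. It also admits terms of arbitrarily high degree in the transversal derivative. For the strong null forms of \cite{AU25}, we lower the weight required of the initial energy from $p=2-\delta$ to any $p>1$, and we show by a blowup example that $p=1$ does not suffice. Both existence results hold on the whole family $|Q|\le M$, with a smallness threshold and decay estimates that are uniform in the extremal limit.
\end{abstract}

\tableofcontents

\section{Introduction}

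\subsection{Background and the main results}

This paper concerns the small-data problem for the semilinear system
\begin{equation}\label{eq:wave}
\Box_g\phi=\cN(x,\phi,d\phi),\qquad \phi=(\phi_1,\dots,\phi_N),
\end{equation}
on the exterior of a Reissner--Nordstr\"om black hole with mass $M$ and charge $|Q|\le M$. In ingoing coordinates,
\[
g=-D\,dv^2+2\,dv\,dr+r^2g_{S^2},\qquad D=1-\frac{2M}r+\frac{Q^2}{r^2}.
\]
We write $T=\partial_v$ and $Y=\partial_r$, and denote the rotation fields by $\Gamma_1,\Gamma_2,\Gamma_3$. The field $Y$ is transversal to the event horizon $\Hp$.

On a fixed subextremal black hole, the null condition of \cite{Kla86,Chr86} is needed only near null infinity $\mathcal I^+$ \cite{Luk13,DHRT22}, because the redshift \cite{DR09} damps $Y\phi$. The redshift disappears at $|Q|=M$. Aretakis showed that for generic linear waves $Y\phi$ then fails to decay along $\Hp$, while $Y^2\phi$ grows \cite{Are11}. He also showed that nonlinearities containing $(Y\phi)^{2j}$ can cause blowup from small data, however large $j$ is \cite{Are13}. Thus $\cN$ must be restricted at the horizon, and to all orders.

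Global existence on the extremal background is known for nonlinearities modelled on $f(x,\phi)g^{-1}(d\phi,d\phi)$. Angelopoulos proved it in spherical symmetry \cite{Ang16}. Angelopoulos, Aretakis and Gajic removed the symmetry assumption, first with an extra factor $\sqrt D$ in the nonlinearity \cite{AAG16} and then without it \cite{AAG20b}. Angelopoulos and Unger later found a proof requiring much less of the data.

\begin{thm}[\cite{AU25}]\label{thm:AU}
Let $|Q|=M$ and $0<\delta<\frac1{100}$. Suppose that $\cN$ is quadratic in $(\phi,d\phi)$, with coefficients $f(x,\phi)$, and that near $\Hp$ and $\mathcal I^+$ it is a sum of the strong null forms
\begin{equation}\label{eq:strong}
f(x,\phi)\,Y\phi_a\,(2T+DY)\phi_b,\qquad f(x,\phi)\,r^{-2}\,\Gamma_i\phi_a\,\Gamma_j\phi_b .
\end{equation}
Then characteristic data that are small in a norm $\|\cdot\|_\star$ give rise to a decaying solution which is smooth up to and including $\Hp$. The norm uses at least twelve commutations with $T$ and $\Gamma_i$. It controls the $(r-M)^{-p}$- and $r^p$-weighted energies up to $p=2-\delta$, and it controls $Y\phi$ pointwise.
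\end{thm}

In \cite[Section 1.3.1]{AU25} the authors pose the problem of determining which nonlinearities allow global stability. They explain why their method seems to fail for $\Gamma_i\phi_aY\phi_b$, although this term obeys the usual null condition. They also suggest, without proof, that the estimates of \cite{AAG20b} could handle this term.

Our first result gives a general criterion. We evaluate $\cN$ at covectors $d\phi=\xi\,dr$, $\xi\in\mathbb R^N$, for which $Y\phi=\xi$ and $T\phi=\Gamma_i\phi=0$. We require that
\begin{equation}\label{eq:hnc}
\cN(x,\phi,\xi\,dr)=(r-M)\,h(v,\xi)+O\big(|\phi|^2+(r-M)^2\big)
\end{equation}
for some function $h$, locally uniformly in $\xi$. This allows $g^{-1}(d\phi_a,d\phi_b)$ on the extremal background, and also the terms
\[
(Y\phi)^j\,\Gamma_i\phi,\qquad (Y\phi)^j\,T\phi,\qquad (Y\phi)^{j-1}\phi^2,\qquad (r-M)(Y\phi)^{j+1},\qquad j\ge1 .
\]

\begin{thm}\label{thm:roughH}
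Let $\cN$ vanish to second order at $(\phi,d\phi)=0$ and have bounded derivatives where $r$, $\phi$ and $d\phi$ are bounded. Assume the classical null condition near $\mathcal I^+$, and \eqref{eq:hnc}. Then small data give rise to a decaying solution which is smooth up to and including $\Hp$, and $Y\phi$ remains uniformly small. The smallness threshold and the estimates are independent of $Q\in[-M,M]$. When $|Q|=M$, $Y\phi$ converges to a constant along $\Hp$, and $Y^2\phi$ grows linearly if this constant is nonzero.
\end{thm}

Here the energies of the data need only have weight $p=1+\sigma$ for some $\sigma>0$. Near the horizon we also ask that $(r-M)^{1-\sigma}Y^2\phi$ be small initially, which is a H\"older-type condition on $Y\phi$. For strong null forms much less is needed, and $Y\phi$ may be large.

\begin{thm}\label{thm:roughS}
Let $0<\sigma<1$. For a class of nonlinearities containing those of Theorem \ref{thm:AU}, global existence and decay hold for data that are small in a norm $\|\cdot\|_{\sigma,9}$. This norm uses nine commutations with $T$ and $\Gamma_i$, energies of weight $p=1+\sigma$, and a pointwise bound for $(r-M)^{1-\sigma}Y\phi$ in place of $Y\phi$. The smallness threshold and the estimates are independent of $Q\in[-M,M]$.
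\end{thm}

Both statements are made precise in Theorem \ref{thm:main}. The norm $\|\cdot\|_{\sigma,9}$ is weaker than $\|\cdot\|_\star$ whenever $\sigma\le1-\delta$; see Remark \ref{rk:compare}. Our last result concerns the sharpness of the hypotheses.

\begin{thm}\label{thm:sharp}
Let $|Q|=M$ and $N=1$.
\begin{enumerate}
\item For every $n\ge4$, the equation $\Box_g\phi=-g^{-1}(d\phi,d\phi)$ has smooth, compactly supported, admissible data with $\|\mathring\phi\|_{0,n}$ arbitrarily small for which no global smooth solution exists in the exterior. Thus Theorem \ref{thm:roughS} is false for $\sigma=0$.
\item Let $\cN=\cN(x,d\phi)$ be smooth, vanish to second order at $d\phi=0$, be invariant under time translations and rotations, and satisfy the null condition near $\mathcal I^+$. Suppose that $a(\xi)\doteq\cN(x,\xi\,dr)|_{x\in\Hp}$ is real analytic. Then the conclusions of case \textup{(H)} of Theorem \ref{thm:main} hold for both $\cN$ and $-\cN$ if and only if $a\equiv0$, that is, if and only if \eqref{eq:hnc} holds.
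\end{enumerate}
\end{thm}

\subsection{Overview of the proof}

\subsubsection{The linear estimates}

Set $M=1$ and $\psi=r\phi$. We use the radial coordinate $y=1-1/r$ near the horizon and $y=1/r$ near infinity, and we put $w=\partial_y\psi$. The wave equation then has the same form in both regions. In the extremal case this reflects the inversion of Couch and Torrence \cite{CT84}. The multiplier $y^{2-q}w$ gives both the $r^p$ estimates of Dafermos and Rodnianski \cite{DR10} and the horizon estimates of \cite{Are11,AAG20a}. Since $y$ measures the distance to $r=M$ rather than to the horizon, the same computation works uniformly in $Q$.

We combine this with a Morawetz estimate whose multiplier is centred at the peak of the potential of each spherical harmonic, following Blue and Sterbenz \cite{BS06}. The horizon weight on $T\psi$ is that of \cite{AAG20b}. Linear estimates that are uniform in the extremal limit were obtained by Gajic \cite{Gaj26}, more generally for charged fields. We include a short proof of the version we need.

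\subsubsection{Lowering the weight}

Near an extremal horizon, the energy with $p=1$ is invariant under the scaling $(v,y)\mapsto(\lambda v,y/\lambda)$. To come arbitrarily close to this threshold, we put powers of a time function $\tau$ into the multiplier, using the weight
\[
\mu=y^{2-\delta}+\tau^{-(p-\delta)}y^{2-p}.
\]
Its two terms balance on the scale-invariant curve $\tau y=1$. As in \cite{AAG20b,DHRT22,AU25}, low-order tangential derivatives are estimated in $L^1L^\infty$ and $L^2L^\infty$. The hardest term is a low-order factor $w$ times a top-order factor $T\psi$. With the weight $\mu$, it suffices to propagate the pointwise bound \eqref{eq:B3} for $w$, which for small $\sigma$ is barely better than the scale-invariant bound $y|w|\les\ve$.

\subsubsection{The general null condition}

Under \eqref{eq:hnc} we must show that $w$ is bounded. Its transport equation contains $\Lap\psi$, so angular derivatives of $\psi$ must be integrable in time along $\Hp$. Following \cite{AAG20b}, we commute once with the transversal derivative, apply energy estimates to the nonspherical part $W$ of $w$, and treat the spherical mean $\bar w$ by characteristics. Unlike there, we do not commute with $\partial_y$ near infinity, and we do not commute the equation for $W$ with $T$.

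The commuted equation contains the term $\Gamma\psi\,\partial_y\bar w$. It is critical for the scaling, since $\partial_y\bar w$ grows linearly along $\Hp$, so it must be estimated without even a logarithmic loss. We use the weight
\[
\tilde\mu=\tau^{p-\delta}y^{2+\delta}+\tau^{-2\delta}y^{2-p}.
\]
The first term corresponds to the \emph{negative} exponent $q=-\delta$, which becomes available after commutation. It lets Hardy's inequality recover $\Gamma\psi$ from $W$ where $\tau y\ge1$. The second term decreases in time, and so produces an additional bulk term where $\tau y\le1$. Finally, although $\psi$ need not be integrable along $\Hp$, the bound for $w$ implies that $|\psi|^2$ is; see \eqref{eq:square}. This is what allows the error $O(|\phi|^2)$ in \eqref{eq:hnc}.

\subsection{Comments on related problems}

We do not seek optimal decay rates. Under stronger assumptions on the data, almost sharp rates for the metric null form are proved in \cite{AAG20b}. Part 2 of Theorem \ref{thm:sharp} leaves room for nonlinearities that violate \eqref{eq:hnc} with a dissipative sign, and for systems with a weak null structure. We treat neither of these, nor quasilinear equations. For the backward problem on the extremal background see \cite{AK26}, and for self-gravitating scalar fields near extremality in spherical symmetry see \cite{AKU26}.

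\section{Preliminaries}

\subsection{The Reissner--Nordstr\"om family}

By scaling we take $M=1$. Implicit constants never depend on $Q\in[-1,1]$. Put $\kappa\doteq\sqrt{1-Q^2}$, $r_\pm\doteq1\pm\kappa$ and $z\doteq1/r$, so that $\Hp=\{r=r_+\}$. Fix $\Lambda\ge10$ and define
\[
s\doteq\int_\Lambda^r\frac{dr}D,\qquad t\doteq v-s,\qquad \tau\doteq t-|s|,\qquad \mathcal D\doteq\{\tau\ge1,\ r\ge r_+\}.
\]
On the \emph{near side} $\{r\le\Lambda\}$ we have $\tau=v$, and on the \emph{far side} $\{r\ge\Lambda\}$ we have $\tau=t-s$. Each level set $\Sigma_\tau$ is the union of an ingoing and an outgoing null cone. Set
\[
(y,y_*)\doteq\Big(1-z,\frac{\kappa}{1+\kappa}\Big)\ \text{ on the near side},\qquad (y,y_*)\doteq(z,0)\ \text{ on the far side}.
\]
Then $0\le y_*\le y<1$, and $y=y_*$ corresponds to $\Hp$ and $\mathcal I^+$ respectively. On each side we use the coordinates $(\tau,y,\omega)$, $\omega\in S^2$, in which $T=\partial_\tau$. A prime denotes $\partial_y$. Define
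\[
V\doteq\frac D{r^2},\qquad U\doteq r\frac{dD}{dr}=2z(1-Q^2z),\qquad L\doteq2T+V\partial_y .
\]
In $(t,s)$ coordinates, with the upper sign on the near side,
\begin{equation}\label{eq:frames}
T=\partial_t,\qquad L=\partial_t\pm\partial_s,\qquad \pm\partial_s=T+V\partial_y,\qquad |dy|=V|ds| .
\end{equation}
Let $\psi\doteq r\phi$, $w\doteq\psi'$ and $F\doteq r^3\Box_g\phi$, and let $\Lap$ be the Laplacian of the unit sphere. Then
\begin{equation}\label{eq:P}
(L\psi)'+\Lap\psi-U\psi=(L+V')w+\Lap\psi-U\psi=F .
\end{equation}
Since $V''=2-6U$, differentiation gives
\begin{equation}\label{eq:P1}
(L+2V')w'+(\Lap+2)w=7Uw+U'\psi+F' .
\end{equation}

\begin{lem}\label{lem:V}
On both sides, $V\sim y(y-y_*)$, $U\sim y$, $|V'|\les y$ and $|U'|\les1$. For each $\delta\in(0,1)$ there are $c,c_0>0$ such that
\begin{equation}\label{eq:redshift}
yV'-(2-q)V\ge cy^2\qquad\text{for } q\in[\delta,2]\text{ and } y-y_*\le2c_0 .
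\end{equation}
\end{lem}

\begin{proof}
On the far side this follows from $V=y^2-2y^3+Q^2y^4$. On the near side,
\[
V=z^2(y-\kappa z)(y+\kappa z),\qquad y-\kappa z=(1+\kappa)(y-y_*),\qquad U=2z(y+\kappa^2z),
\]
and $V'=2z^2y+2\kappa^2z^3-2V/z$. Since $\kappa z\le y$, the first claims follow. Moreover $V\le z^2y^2$, so
\[
yV'-(2-q)V\ge qz^2y^2-2yV/z\ge\big(\delta\Lambda^{-2}-C(y-y_*)\big)y^2.\qedhere
\]
\end{proof}

We call the two components of $\{y-y_*\le2c_0\}$ the \emph{ends}. We take $c_0$ so small that they are disjoint from the \emph{trapping region} $\cK\doteq\{\frac54r_+\le r\le\Lambda\}$. The constant $c_0$ is decreased once more in the proof of Proposition \ref{prop:linear}. Let $\chi\in[0,1]$ be a smooth function of $y-y_*$ which is supported in the ends and equals $1$ for $y-y_*\le c_0$.

\subsection{Norms on spheres and commuted quantities}

Let $Z$ denote any of $T,\Gamma_1,\Gamma_2,\Gamma_3$. These fields commute with $\partial_y$, $L$ and $\Lap$. We write $Z\varphi$ and $\Gamma\varphi$ for the corresponding collections of derivatives of a function $\varphi$, and $Z^I$ for a product of $|I|$ such fields. Define the functions of $(\tau,y)$
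\[
\|\varphi\|_k^2\doteq\sum_{|I|\le k}\int_{S^2}|Z^I\varphi|^2\,d\omega,\qquad
\|\varphi\|_{H^k}\doteq\|(1-\Lap)^{k/2}\varphi\|_{L^2(S^2)}\les\|\varphi\|_k .
\]
The spherical mean of $\varphi$ is $\bar\varphi$, and $\Pi\varphi\doteq\varphi-\bar\varphi$.

A \emph{coefficient} is a function $f(x,\xi)$ of a spacetime point and finitely many real variables such that each $Z^I\partial_\xi^Jf$ is bounded, uniformly in $x$, for $\xi$ in bounded sets. It is \emph{regular} if it is smooth and $\partial_yf$ is also a coefficient.

\begin{lem}\label{lem:product}
Let $j\ge\max\{2,\lfloor k/2\rfloor+1\}$, let $f$ be a coefficient, and suppose $\|\xi\|_j\les1$. Then
\[
\|f(x,\xi)\varphi_1\varphi_2\|_k\les\|\varphi_1\|_j\|\varphi_2\|_k+\|\varphi_1\|_k\|\varphi_2\|_j+\|\varphi_1\|_j\|\varphi_2\|_j\|\xi\|_k .
\]
\end{lem}

\begin{proof}
By the chain rule, we must estimate in $L^2(S^2)$ products of derivatives of $\varphi_1$, $\varphi_2$ and copies of $\xi$, of total order at most $k$. We put a factor of highest order in $\|\cdot\|_k$ and the others in $\|\cdot\|_j$. If at most one factor is differentiated, this is justified by $H^2(S^2)\subset L^\infty$. Otherwise the highest order is at most $k-1$, and the others are at most $\lfloor k/2\rfloor\le j-1$. We then use H\"older's inequality and $H^1(S^2)\subset L^a$ for all $a<\infty$.
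\end{proof}

For the same reasons, if $k\ge2$, then $H^k(S^2)$ is an algebra and $\|f(x,\xi)\|_{H^k}\les1$ whenever $\|\xi\|_{H^k}\les1$.

\subsection{The null conditions}

We collect the quantities that may be multiplied freely into the vector
\[
\zeta\doteq(\psi,\,Z\psi,\,yw,\,y_*w),\qquad\text{so that}\qquad \|\zeta\|_k\sim\|\psi\|_{k+1}+y\|w\|_k .
\]
Expressions such as $f\,\zeta\,\zeta$ stand for finite sums of products of a coefficient with components of the indicated vectors. The nonlinearity $\cN$ is always assumed smooth.

\begin{defn}\label{def:null}
Let $F=r^3\cN$. We consider the following conditions.
\begin{itemize}
\item[(I)] \emph{The null condition at infinity}: on the far side, $F=f(x,\zeta)\,\zeta\,\zeta$.
\item[(S)] \emph{The strong null condition}: on the near side, $F=f(x,\zeta)\,\zeta\,\zeta+f(x,\psi)\,w\,T\psi$.
\item[(H)] \emph{The horizon null condition}: on the near side, $F=F^\sharp+y\,h(\tau,w)$, where
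\[
F^\sharp=f(x,\psi,Z\psi,w)\,\zeta\,\zeta+f(x,\psi,Z\psi,w)\,w\,Z\psi,\qquad h=f(\tau,w)\,w\,w,
\]
and all coefficients are regular.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:examples}
The following hold with bounds for the coefficients that are uniform in $Q$.
\begin{enumerate}
\item Let $\bar\partial\in\{\partial_t+\partial_s,r^{-1}\Gamma_i\}$ and $\partial\in\{\bar\partial,T\}$. Products $\bar\partial\phi\,\partial\phi$ and cubic monomials in $(\phi,\partial\phi)$, with coefficients $f(x,\phi,\partial\phi)$, satisfy \textup{(I)}.
\item The nonlinearities of Theorem \ref{thm:AU} satisfy \textup{(I)} and \textup{(S)}. The wave map nonlinearity $f(\phi)g^{-1}(d\phi_a,d\phi_b)$ satisfies \textup{(I)}, \textup{(S)} and \textup{(H)}.
\item Let $\cN=O(|\phi|^2+|d\phi|^2)$ be defined for $1\le r\le\Lambda$. Suppose that all its derivatives in $(v,r,\omega,\phi,d\phi)$ are bounded for bounded $(\phi,d\phi)$. Then \eqref{eq:hnc} implies \textup{(H)}.
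\end{enumerate}
\end{lem}

\begin{proof}
On the far side, $\phi=y\psi$, $T\phi=yT\psi$, $r^{-1}\Gamma_i\phi=y^2\Gamma_i\psi$ and $(\partial_t+\partial_s)\phi=-y^2D(\psi+yw)$. This gives part 1. On the near side,
\[
Y\phi=r^{-3}w-r^{-2}\psi,\qquad D=y^2-(1+\kappa)^2z^2y_*^2,
\]
so $D\,Y\phi_aY\phi_b$ has the form $f\zeta\zeta$ with regular coefficients. Where $y\gtrsim1$, every quadratic expression has the form $f\zeta\zeta$. This gives part 2.

For part 3, write $d\phi$ as a linear function of $(\psi,Z\psi,w)$, and regard these as independent variables. By Taylor's formula, $F-F|_{Z\psi=0}$ is $Z\psi$ times a function vanishing at the origin, so it has the form of $F^\sharp$. Next expand
\[
F|_{Z\psi=0}=F_0(x,w)+F_1(x,w)\psi+f\,\psi\,\psi,\qquad F_0=O(|w|^2),\quad F_1=O(|w|).
\]
By \eqref{eq:hnc}, $F_0=yh(v,w)+O(y^2)$ and $F_1=O(y)$. Taylor's formula in $y$ and $w$ now gives $h=f(v,w)ww$, $F_0-yh=f\,yw\,yw$ and $F_1=f\,yw$.
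\end{proof}

\section{Precise statement of the main theorem}

\subsection{Energies, initial data and local existence}\label{sec:local}

Fix $\sigma\in(0,1)$ and $0<\delta\le\frac14\min\{\sigma,1-\sigma\}$, and set
\[
p\doteq1+\sigma,\qquad\gamma\doteq p-\delta,\qquad\text{so that}\quad 1<\gamma-\delta<\gamma<p\le2-\delta .
\]
Unless otherwise indicated, $\int\cdot\,dy$ is the sum of the integrals over both sides of $\Sigma_\tau$, with positive measure. For $q\in[\delta,2-\delta]$ define
\begin{align*}
E_{q,k}(\tau)&\doteq\int\big(y^{2-q}\|w\|_k^2+\|\Gamma\psi\|_k^2+\|\psi\|_k^2\big)\,dy,\\
B_{q,k}(\tau)&\doteq\int_{\cK^c}\big(y^{1-q}\|\zeta\|_k^2+y^{\delta-1}\|T\psi\|_k^2\big)\,dy+\int_{\cK}\big(\|\partial_s\psi\|_k^2+\|\psi\|_k^2\big)\,dy .
\end{align*}
For $|Q|=1$, the first term of $E_{q,k}$ is comparable to the sum of the usual $(r-M)^{-q}$- and $r^q$-weighted fluxes. By \eqref{eq:frames}, the derivatives that $B_{q,k}$ misses in $\cK$ can be recovered in two ways:
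\begin{equation}\label{eq:trap}
\int_\cK\|\zeta\|_k^2\,dy\les\min\{B_{q,k+1},\ E_{q,k}+B_{q,k}\}.
\end{equation}

The data $\mathring\phi$ are continuous on $\Sigma_1$ and smooth on each cone, up to and including $\Hp$. Along the generators of $\Sigma_1$, equation \eqref{eq:P} is an ordinary differential equation for $L\psi$, whose value at $r=\Lambda$ is determined by $\mathring\phi$. As in \cite{AU25}, we call $\mathring\phi$ \emph{admissible} if this equation has a solution on all of $\Sigma_1$. Higher transversal derivatives obey linear equations, so the full jet of $\phi$ on $\Sigma_1$ is then determined. We set
\begin{align*}
\|\mathring\phi\|_{\sigma,n}&\doteq E_{1+\sigma,n}(1)^{1/2}+\sup_{\Sigma_1\cap\{r\ge\Lambda\}}y\|w\|_{n-4}+\sup_{\Sigma_1\cap\{r\le\Lambda\}}y^{1-\sigma}\|w\|_{n-4},\\
\|\mathring\phi\|^+_{\sigma,n}&\doteq\|\mathring\phi\|_{\sigma,n}+\sup_{\Sigma_1\cap\{r\le\Lambda\}}y^{1-\sigma}\|w'\|_{n-4}.
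\end{align*}
The first formula also defines $\|\mathring\phi\|_{0,n}$. Since $y^{\sigma-1}$ is integrable, $\|w\|_{n-4}\les\|\mathring\phi\|^+_{\sigma,n}$ on the near side of $\Sigma_1$.

We work on the compact regions
\[
\cR=\cR(\tau_f,v_f)\doteq\mathcal D\cap\{\tau\le\tau_f,\ v\le v_f\},\qquad 1<\tau_f\le v_f/2,
\]
where $v_f$ is so large that $\chi=1$ on $\cR\cap\{v=v_f\}$. We use the following standard local theory. For admissible data and fixed $v_f$, the set of $\tau_f$ for which a smooth solution exists on $\cR$ is nonempty and relatively open, and the solution is unique. A solution on $\cR\cap\{\tau<\tau_f\}$ that is bounded in $C^1$, in the coordinates $(v,r,\omega)$, extends smoothly to $\cR$. These statements reduce to the ordinary Cauchy problem \cite{Sog08} after subtracting a smooth function with the prescribed jet \cite{Ren90}; see also \cite{Luk12} and \cite[Section 3.1.3]{AU25}.

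\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
Let $\cN$ satisfy \textup{(I)} and one of \textup{(S)}, \textup{(H)}. Let $n\ge9$ in case \textup{(S)} and $n\ge11$ in case \textup{(H)}. There exist $\ve_{\rm stab},C>0$, depending on $\sigma,\delta,n,\Lambda,N$ and the bounds for the coefficients but not on $Q\in[-1,1]$, such that the following holds. Let $\ve_0\le\ve_{\rm stab}$, and let $\mathring\phi$ be admissible data with
\[
\|\mathring\phi\|_{\sigma,n}\le\ve_0\ \text{ in case \textup{(S)}},\qquad \|\mathring\phi\|^+_{\sigma,n}\le\ve_0\ \text{ in case \textup{(H)}}.
\]
Then \eqref{eq:wave} has a unique smooth solution on $\mathcal D$, including $\Hp$, with data $\mathring\phi$. For $k\in\{n-2,n-1,n\}$ and $\gamma_k\doteq\min\{\gamma,n-k\}$, it satisfies
\begin{gather}
E_{\delta,k}(\tau)+\int_\tau^\infty B_{\delta,k}\le C\ve_0^2\tau^{-\gamma_k},\qquad E_{p,k}(\tau)\le C\ve_0^2\tau^{\gamma-\gamma_k},\label{eq:main1}\\
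\|\psi\|_{n-2}\le C\ve_0\tau^{-\sigma/2},\qquad y\|w\|_{n-4}\le C\ve_0.\label{eq:main2}
\end{gather}
In case \textup{(H)} we have in addition
\begin{equation}\label{eq:main3}
E_{p,n}(\tau)\le C\ve_0^2,\qquad\sup_{r\le\Lambda}\|w\|_{n-5}\le C\ve_0,\qquad\int_{\Hp}\|Z\psi\|_{n-4}\,d\tau\le C\ve_0 .
\end{equation}
Finally, in case \textup{(H)} with $|Q|=1$, there is $w_\infty\in\mathbb R^N$ with $|w_\infty-\bar w|_{\Hp\cap\Sigma_1}|\le C\ve_0^2$ such that, along $\Hp$ as $v\to\infty$,
\begin{equation}\label{eq:main4}
\sup_{S^2}|Y\phi-w_\infty|\to0,\qquad\limsup\big|v^{-1}Y^2\bar\phi+w_\infty\big|\le C|w_\infty|^2 .
\end{equation}
\end{thm}

\begin{rk}\label{rk:compare}
Let $|Q|=1$, choose $\Lambda$ as in \cite{AU25}, and let $\delta_\star$ and $n_\star\ge12$ be the parameters of $\|\cdot\|_\star$. That norm controls $E_{2-\delta_\star,n_\star-2}(1)^{1/2}$. It also controls $\|w\|_{n_\star-6}$ on the near side and $y^{1/2+\delta_\star}\|w\|_{n_\star-6}$ on the far side. Hence $\|\cdot\|_{\sigma,n}\les\|\cdot\|_\star$ for all $\sigma\le1-\delta_\star$ and $n\le n_\star-2$, and case (S) contains the existence statement of Theorem \ref{thm:AU}. Our decay rates are tied to the weight of the data. For $\sigma=1-\delta_\star$ we recover the energy decay rate $\tau^{-2+\delta_\star}$ of \cite{AU25} up to an arbitrarily small loss, for two fewer commutations.
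\end{rk}

\section{A priori energy estimates}

In this section $\psi$ is any smooth solution of \eqref{eq:P} on $\cR$, with $F$ regarded as a source. From now on all integrals are restricted to $\cR$, and constants are independent of $\tau_f$ and $v_f$.

\subsection{Hardy inequalities}

If $0\le y_1<y_2$ and $\varphi(y_2)=0$, then
\begin{align}
\int_{y_1}^{y_2}y^a\varphi^2\,dy&\le\frac4{(a+1)^2}\int_{y_1}^{y_2}y^{a+2}(\varphi')^2\,dy&&(a>-1),\label{eq:hardy}\\
\int_{y_1}^{y_2}y^a\varphi^2\,dy&\le(y_2-y_1)^2\int_{y_1}^{y_2}y^a(\varphi')^2\,dy&&(a\ge0).\label{eq:poincare}
\end{align}
For the first, integrate $(y^{a+1}\varphi^2)'$ and drop the boundary term at $y_1$, which has a good sign. The second follows from Cauchy--Schwarz, since $y^a$ is nondecreasing.

\subsection{The $T$-energy and Morawetz estimates}

Let $\psi$ and $F$ temporarily denote the coefficients of one real spherical harmonic, with eigenvalue $\lambda=\ell(\ell+1)$. Then \eqref{eq:P} reads
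\begin{equation}\label{eq:RW}
-\psi_{tt}+\psi_{ss}-\cV\psi=VF,\qquad\cV\doteq V(\lambda+U).
\end{equation}
A dot denotes $d/ds$.

\begin{lem}\label{lem:potential}
The potential $\cV$ has a unique critical point $s_\ell$. It is a maximum and lies in $\{\frac43r_+\le r\le4\}$. With $z_\ell=z(s_\ell)$, we have $|\dot\cV|\ge2V\cV|z-z_\ell|$. Outside $\cK$ we have $|\dot\cV|\gtrsim y^{-1}V\cV$, uniformly in $\ell$.
\end{lem}

\begin{proof}
We have $\dot\cV=-V\cV\,\Xi$, where
\[
\Xi(z)\doteq\frac{d\log\cV}{dz}=\frac2z-\frac{r_+}{1-r_+z}-\frac{r_-}{1-r_-z}+\frac{U_z}{\lambda+U}.
\]
Since $U$ is positive and concave in $z$, $d\Xi/dz\le-2/z^2\le-2$. For $z\le\frac14$ we have $U_z\ge0$, and so $\Xi\ge2/z-4\ge1/z$. Since $zU_z\le U$, we also have $\Xi\le r\big(3-\frac{r_+}{r-r_+}\big)$. This is negative for $r<\frac43r_+$, and it is at most $-c/y$ for $r\le\frac54r_+$.
\end{proof}

\begin{prop}\label{prop:morawetz}
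Let $E_T\doteq\int(Vw^2+(\lambda+U)\psi^2)\,dy$. There is an energy $\widetilde E_T\sim E_T$ such that, uniformly in $\ell$,
\begin{multline}\label{eq:morawetz}
\frac{d\widetilde E_T}{d\tau}+c\int_\cK(\psi_s^2+\psi^2)\,dy+c\int_{\cK^c}\big(y^{\delta-1}(\psi_t^2+\psi_s^2)+y^{-1}\cV\psi^2\big)\,dy\\
\le C\int\big(|T\psi|+y^2|w|+y^2|\psi|\big)|F|\,dy .
\end{multline}
\end{prop}

\begin{proof}
For a current $J=(J^t,J^s)$, put $\operatorname{div}J=\partial_tJ^t+\partial_sJ^s$. The divergence theorem gives
\begin{equation}\label{eq:div}
\frac d{d\tau}\int_{\Sigma_\tau}\big(J^t-\operatorname{sgn}(s)J^s\big)\,ds+\tfrac12(J^t+J^s)\big|_{v=v_f}-J^s\big|_{\Hp}=\int_{\Sigma_\tau}\operatorname{div}J\,ds .
\end{equation}
Let $J[f]\doteq f\cdot(2\psi_s\psi_t,\,-\psi_t^2-\psi_s^2+\cV\psi^2)$. For functions $f_1,f_2,\rho$ of $s$ we use
\[
J_0=(\psi_t^2+\psi_s^2+\cV\psi^2,\,-2\psi_t\psi_s),\quad J_1=J[f_1]+(\dot f_1\psi\psi_t,\,-\dot f_1\psi\psi_s-\rho\psi^2),\quad J_2=J[f_2].
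\]
By \eqref{eq:RW},
\[
\operatorname{div}J_0=-2\psi_tVF,\quad\operatorname{div}J_1+K_1=-(2f_1\psi_s+\dot f_1\psi)VF,\quad\operatorname{div}J_2+K_2=-2f_2\psi_sVF,
\]
where
\begin{align*}
K_1&=2\dot f_1\psi_s^2+(\ddot f_1+2\rho)\psi\psi_s+(\dot\rho-f_1\dot\cV)\psi^2,\\
K_2&=\dot f_2(\psi_t^2+\psi_s^2)-(\dot f_2\cV+f_2\dot\cV)\psi^2 .
\end{align*}

\textsc{The bulk terms:} Put $x=s-s_\ell$ and $a=1+\eta|x|$, with $\eta>0$ small. Define the bounded function $f_1$ by $\dot f_1=a^{-2}$ and $f_1(s_\ell)=0$. Then $-f_1\dot\cV\ge0$. Let $\rho$ be the Lipschitz function which equals $\eta x$ for $|x|\le1$, equals $\frac12\ddot f_1$ for $|x|\ge2$, and is affine on the two remaining intervals. Then
\[
K_1+f_1\dot\cV\psi^2=
\begin{cases}
2a^{-2}\psi_s^2+O(\eta)\psi\psi_s+\eta\psi^2,&|x|<1,\\
2a^{-2}\psi_s^2+O(\eta)\psi\psi_s+O(\eta)\psi^2,&1<|x|<2,\\
2a^{-2}\psi_s^2-4\eta\operatorname{sgn}(x)a^{-3}\psi\psi_s+3\eta^2a^{-4}\psi^2,&|x|>2.
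\end{cases}
\]
The third form is positive definite, and so is the first for small $\eta$. In the middle range, Lemma \ref{lem:potential} gives $-f_1\dot\cV\ge c$, with $c$ independent of $\ell$, $Q$ and $\eta\le1$. We may therefore fix $\eta$ so that
\[
K_1\gtrsim\langle s\rangle^{-2}\psi_s^2+\langle s\rangle^{-4}\psi^2+\mathbf 1_{\cK^c}\,y^{-1}V\cV\psi^2 .
\]
Next let $f_2=0$ on $\cK$ and $\dot f_2=Vy^{\delta-1}$ outside $\cK$. This function is bounded, since $y^{\delta-1}$ is integrable in $y$. Also $-f_2\dot\cV\ge0$ and $\dot f_2\cV\psi^2\les K_1$. For a large constant $A_1$, the integral $\int(A_1K_1+K_2)\,ds$ thus controls the bulk terms of \eqref{eq:morawetz}.

\textsc{The boundary terms:} We have $J_0^t\pm J_0^s=(\psi_t\mp\psi_s)^2+\cV\psi^2$, so the flux of $J_0$ through $\Sigma_\tau$ is $E_T$. For $i=1,2$,
\[
|J_i^t\pm J_i^s|\les J_0^t\pm J_0^s+\langle s\rangle^{-3}\psi^2,\qquad |J_i^s|\les\psi_t^2=-\tfrac12J_0^s\ \text{ on }\Hp .
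\]
The bound $V\les y^2$ implies $\langle s\rangle^{-1}\les y$. Hence $\langle s\rangle^{-3}\les\cV$ on the far side, and in particular on $\{v=v_f\}$. Integrating along $\Sigma_\tau$ from $\cK$ gives $\psi^2\les\langle s\rangle E_T$, so $\int\langle s\rangle^{-3}\psi^2\,ds\les E_T$.

Now apply \eqref{eq:div} to $A_0J_0+A_1J_1+J_2$, with $A_0$ large. The flux $\widetilde E_T$ through $\Sigma_\tau$ is comparable to $E_T$, and the other two boundary terms are nonnegative. The source is bounded as stated, because $|\psi_s|\les|T\psi|+y^2|w|$ and $\dot f_1\les y^2$.
\end{proof}

\subsection{The weighted hierarchy at both ends}

\begin{lem}\label{lem:weighted}
Let $(L+jV')\varphi'-\lambda\varphi=\cS$ on an end, where $\lambda\ge0$. Let $\varpi(\tau,y)\ge0$ vanish for $y-y_*\ge2c_0$. Then
\[
\frac d{d\tau}\int2\varpi(\varphi')^2\,dy+\int\Big(\big((2j-1)\varpi V'-\varpi'V-2T\varpi\big)(\varphi')^2+\lambda\varpi'\varphi^2\Big)dy\le2\int\varpi\varphi'\cS\,dy .
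\]
\end{lem}

\begin{proof}
Multiply the equation by $2\varpi\varphi'$. The left-hand side becomes the stated bulk term plus
\[
2T\big(\varpi(\varphi')^2\big)+\big(\varpi V(\varphi')^2-\lambda\varpi\varphi^2\big)'.
\]
The lower endpoint of integration lies on $\Hp$ or on $\{v=v_f\}$, so it moves with speed $dy/d\tau=V/2$. The boundary terms containing $\varphi'$ therefore cancel. The remaining one is $\lambda\varpi\varphi^2\ge0$.
\end{proof}

\begin{prop}\label{prop:linear}
For $q\in[\delta,2-\delta]$ and $k\ge0$ there is an energy $\widetilde E_{q,k}\sim E_{q,k}$ such that
\begin{equation}\label{eq:linear}
\frac{d\widetilde E_{q,k}}{d\tau}+cB_{q,k}\le C\int\big(\|T\psi\|_k+y^{2-q}\|w\|_k+y\|\psi\|_k\big)\|F\|_k\,dy .
\end{equation}
\end{prop}

\begin{proof}
We first consider one spherical harmonic. Let $\mathcal M$ be the sum of the bulk integrals in \eqref{eq:morawetz}. By \eqref{eq:frames}, it controls the integral of $w^2+(1+\lambda)\psi^2$ over $\{y-y_*\ge c_0\}\setminus\cK$, and hence all terms containing $\chi'$. Apply Lemma \ref{lem:weighted} on both ends with $j=1$, $\varphi=\psi$, $\cS=F+U\psi$ and $\varpi=\chi^2y^{2-q}$. By \eqref{eq:redshift},
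\[
\frac d{d\tau}\int2\chi^2y^{2-q}w^2+c\int\chi^2\big(y^{3-q}w^2+\lambda y^{1-q}\psi^2\big)\le C\int\chi^2y^{2-q}|w|\big(|F|+y|\psi|\big)+C_{c_0}\mathcal M,
\]
where $c$ and $C$ do not change when $c_0$ is decreased. By \eqref{eq:poincare} applied to $\chi\psi$,
\[
\int\chi^2y^{3-q}|w||\psi|\le4c_0\int\chi^2y^{3-q}w^2+C_{c_0}\mathcal M .
\]
We fix $c_0$ so small that the first term is absorbed. Applying \eqref{eq:hardy} to $\chi\psi$ with $a=1-q$ adds $\int\chi^2y^{1-q}\psi^2$ to the controlled bulk. With $a=0$ it gives $\int\psi^2\les\int\chi^2y^{2-q}w^2+E_T$.

Now add a large multiple of \eqref{eq:morawetz}, and note that $y^{1-q}\le y^{\delta-1}$. Summing over spherical harmonics, with Cauchy--Schwarz in the source term, gives the case $k=0$. Commuting with $Z^I$ gives the general case.
\end{proof}

\section{The main estimates}

Throughout this section $\phi$ is a smooth solution of \eqref{eq:wave} on $\cR$, with data as in Theorem \ref{thm:main} and $\ve_0$ sufficiently small. We set
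\[
\ve\doteq\ve_0^{1/2},\qquad m\doteq n-4 .
\]
The restrictions on $n$ ensure that Lemma \ref{lem:product} applies for all $k\le n$ with $j=m$, and in case (H) also with $j=m-1$.

\subsection{The bootstrap assumptions}

For $k\in\{n-2,n-1,n\}$ define
\[
\cE_k\doteq E_{\delta,k}+\tau^{-\gamma}E_{p,k},\qquad\cB_k\doteq B_{\delta,k}+\tau^{-\gamma}B_{p,k},\qquad\cX_k\doteq\sup_{[1,\tau_f]}\tau^{\gamma_k}\cE_k+\int_1^{\tau_f}\tau^{\gamma_k}\cB_k\,d\tau .
\]
Here $(\gamma_{n-2},\gamma_{n-1},\gamma_n)=(\gamma,1,0)$. Put $\mu\doteq y^{2-\delta}+\tau^{-\gamma}y^{2-p}$. Then $\cE_k$ controls $\int\mu\|w\|_k^2\,dy$, and $\cB_k$ controls $\int_{\cK^c}y^{-1}\mu\|\zeta\|_k^2\,dy$. Considering $\tau y\le1$ and $\tau y\ge1$ separately, we find
\begin{equation}\label{eq:mu}
y^2\le\mu,\qquad y^{1-\delta}\le\tau\mu,\qquad\int_0^1\mu^{-1}\,dy\les\tau^{1-\delta}.
\end{equation}

In case (H) we also use $W\doteq\Pi w$ and the weight
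\[
\tilde\mu\doteq\mu_1+\mu_2,\qquad\mu_1\doteq\tau^\gamma y^{2+\delta},\qquad\mu_2\doteq\tau^{-2\delta}y^{2-p}.
\]
We have $\mu_1=(\tau y)^{p+\delta}\mu_2$, and the same splitting gives
\begin{equation}\label{eq:mut}
\tilde\mu\le\tau^\gamma\mu,\qquad\int_0^1\tilde\mu^{-1}\,dy\les\tau^{2\delta-\sigma},\qquad\int_0^1y\tilde\mu^{-1}\,dy\les\tau^{\delta-\gamma}.
\end{equation}
With integrals taken over the horizon end only, let
\[
\cE^W\doteq\int\chi^2\tilde\mu\|W'\|_{H^m}^2\,dy,\qquad
\cB^W\doteq\int\chi^2\tilde\mu\Big((y+\tau^{-1})\|W'\|_{H^m}^2+y^{-1}\|W\|_{H^{m+1}}^2\Big)dy,
\]
and $\cW\doteq\sup_{[1,\tau_f]}\cE^W+\int_1^{\tau_f}\cB^W\,d\tau$. In case (S) we set $\cB^W=\cW=0$.

The bootstrap assumptions on $\cR$ are
\begin{gather}
\cX_{n-2}+\cW\le\ve^2,\label{eq:B1}\\
y\|w\|_m\le\ve,\label{eq:B2}
\end{gather}
together with, on the near side,
\begin{align}
\|w\|_m&\le\ve\nu,\quad\nu\doteq\min\big\{y^{-1+\delta},\ \tau^{\delta/2}y^{-1+(\sigma+\delta)/2}\big\},&&\text{in case (S)},\label{eq:B3}\\
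\|w\|_{m-1}&\le\ve&&\text{in case (H)}.\label{eq:B4}
\end{align}
They are in force for the rest of this section, whose aim is the following.

\begin{prop}\label{prop:improve}
The bounds \eqref{eq:B1}--\eqref{eq:B4} hold with $\ve$ replaced by $C\ve_0$.
\end{prop}

The integrable low-order terms will all be bounded by one function $\beta(\tau)$. Let
\[
b(\tau)\doteq\int\|\zeta\|_{n-3}\,dy,\qquad
\beta\doteq\begin{cases}b&\text{in case (S)},\\ b+\sup_{\Sigma_\tau\cap\{r\le\Lambda\}}\|\Pi\psi\|_{H^{m+1}}&\text{in case (H)}.\end{cases}
\]

\begin{lem}\label{lem:basic}
We have
\begin{gather}
\sup_{\Sigma_\tau}\|\psi\|_k+\int\|w\|_k\,dy\les\tau^{(1-\delta)/2}\cE_k^{1/2},\label{eq:sup}\\
\sup_{\Sigma_\tau}\|\psi\|_{n-2}+\int\|w\|_{n-2}\,dy+\beta\les\tau^{-\sigma/2}\cX_{n-2}^{1/2},\label{eq:decay}\\
b^2\les\cB_{n-2},\qquad\tau^{\gamma-\delta}\beta^2\les\tau^\gamma\cB_{n-2}+\cB^W,\label{eq:beta}\\
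\Big(\int_1^{\tau_f}\beta\,d\tau\Big)^2+\int_1^{\tau_f}\tau\beta^2\,d\tau\les\cX_{n-2}+\cW.\label{eq:betaint}
\end{gather}
In particular $\|\zeta\|_m+\beta\les\ve$.
\end{lem}

\begin{proof}
Estimate \eqref{eq:sup} follows from \eqref{eq:mu}, Cauchy--Schwarz and the fundamental theorem of calculus in $y$. It implies \eqref{eq:decay}, since $1-\delta-\gamma=-\sigma$. The bound for $b$ in \eqref{eq:beta} follows from \eqref{eq:trap} and the integrability of $y^{\delta-1}$. In case (H), we have $y\gtrsim1$ wherever $\chi\ne1$, so \eqref{eq:mut} gives
\[
\beta\les b+\int_{r\le\Lambda}\chi\|W\|_{H^{m+1}}\,dy\les b+\big(\tau^{\delta-\gamma}\cB^W\big)^{1/2}.
\]
This proves \eqref{eq:beta}. Finally, \eqref{eq:betaint} follows because $\gamma-\delta>1$.
\end{proof}

\subsection{$L^1L^\infty$ estimates and the structure of the nonlinear terms}

\begin{prop}\label{prop:structure}
We have $\|\zeta\|_m\les\beta$ on $\{y-y_*\ge c_0\}$, and everywhere
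\begin{equation}\label{eq:Flow}
\|F\|_m\les\ve\|\zeta\|_m+\beta\|w\|_m .
\end{equation}
In case \textup{(H)}, on the near side,
\begin{equation}\label{eq:good}
\|Z\psi\|_m+\|\psi\|_{m-1}^2\les\beta+V\|w\|_m .
\end{equation}
For $k\le n$ we have $\|F\|_k\les\beta\|\zeta\|_k$ on $\cK$, and everywhere
\begin{equation}\label{eq:Fk}
\|F\|_k\les\ve\|\zeta\|_k+\beta\|w\|_k+\ve\nu\beta\|\psi\|_k+\ve\nu\|T\psi\|_k .
\end{equation}
The last two terms occur only on the near side in case \textup{(S)}.
\end{prop}

\begin{proof}
Let $G(\tau)\doteq\sup_{\Sigma_\tau}\|L\psi\|_m$. By the definition of $L$,
\begin{equation}\label{eq:TG}
\|T\psi\|_m\les G+V\|w\|_m .
\end{equation}
We will use repeatedly that $V\|w\|_m\|w\|_k\les\ve\|\zeta\|_k$, by \eqref{eq:B2}. On the far side, Lemma \ref{lem:product} gives $\|F\|_k\les\ve\|\zeta\|_k$.

\textsc{The near side in case} (S): Lemma \ref{lem:product} and \eqref{eq:TG} give
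\begin{align}
\|F\|_k&\les\ve\|\zeta\|_k+\|T\psi\|_m\|w\|_k+\|w\|_m\|T\psi\|_k+\|w\|_m\|T\psi\|_m\|\psi\|_k\notag\\
&\les\ve\|\zeta\|_k+G\|w\|_k+\|w\|_m\big(\|T\psi\|_k+G\|\psi\|_k\big).\label{eq:FS}
\end{align}

\textsc{The near side in case} (H): A nonempty product $Z^I$ either contains $T$, which commutes with the rotations, or annihilates $\bar\psi$. Hence $\|Z\psi\|_m\les\|T\psi\|_m+\|\Pi\psi\|_{H^{m+1}}$. Next, $\|\psi\|_{m-1}\les b$ at some point of the near side of $\Sigma_\tau$. Integrating $\partial_y\|\psi\|_{m-1}^2$ from that point yields
\begin{equation}\label{eq:square}
\|\psi\|_{m-1}^2\les\Big(b+\sup_{r\le\Lambda}\|w\|_{m-1}\Big)b\les\ve b .
\end{equation}
Thus \eqref{eq:good} holds with $G+\beta$ in place of $\beta$. By Lemma \ref{lem:product} with $j=m-1$ and \eqref{eq:B4},
\begin{equation}\label{eq:FH}
\|F\|_k\les\ve\|\zeta\|_k+\big(\|Z\psi\|_{m-1}+\|\psi\|_{m-1}^2\big)\|w\|_k\les\ve\|\zeta\|_k+(G+\beta)\|w\|_k .
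\end{equation}

\textsc{The estimate for $G$:} Take $k=m$ above, using \eqref{eq:TG} once more in \eqref{eq:FS}. In all cases,
\[
\|F\|_m\les\ve\|\zeta\|_m+(G+\beta)\|w\|_m .
\]
On each side of $\Sigma_\tau$, the average of $\|L\psi\|_m$ in $y$ is $O(b)$. Integrating \eqref{eq:P} in $y$ and using \eqref{eq:decay}, we obtain
\[
G\les b+\int\big(\|\psi\|_{m+2}+\|F\|_m\big)\,dy\les b+\ve(G+\beta).
\]
Hence $G\les\beta$, which proves \eqref{eq:Flow}--\eqref{eq:Fk}.

On $\{y-y_*\ge c_0\}$ we have $\|\psi\|_{m+1}\les b$, by the fundamental theorem of calculus. There also $V\gtrsim1$ and $Vw=L\psi-2T\psi$, so $\|\zeta\|_m\les\beta$. Finally, $y\sim1$ on $\cK$, so Lemma \ref{lem:product} gives $\|F\|_k\les\|\zeta\|_m\|\zeta\|_k\les\beta\|\zeta\|_k$ there.
\end{proof}

\subsection{Nonlinear energy estimates}

\begin{prop}\label{prop:energy}
We have $\cX_k\les\ve_0^2$ for $k\in\{n-2,n-1,n\}$. In case \textup{(H)}, also $E_{p,n}\les\ve_0^2$.
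\end{prop}

\begin{proof}
\textsc{The time weights:} Let $\widetilde\cE_k\doteq\widetilde E_{\delta,k}+A\tau^{-\gamma}\widetilde E_{p,k}$ with $A\ge1$, and put
\[
\mathfrak m\doteq\|T\psi\|_k+\mu\|w\|_k+y\|\psi\|_k .
\]
Since $\gamma_k\le\gamma$, Proposition \ref{prop:linear} gives
\[
\frac d{d\tau}\big(\tau^{\gamma_k}\widetilde\cE_k\big)+c\tau^{\gamma_k}\big(B_{\delta,k}+A\tau^{-\gamma}B_{p,k}\big)\le C\gamma_k\tau^{\gamma_k-1}E_{\delta,k}+CA\tau^{\gamma_k}\int\mathfrak m\|F\|_k\,dy .
\]
The integrand of $E_{\delta,k}$ is $\les y^{-\delta}\|\zeta\|_k^2$. Distinguishing $\tau y\ge\eta^{-1}$ from $\tau y\le\eta^{-1}$, we find
\[
\tau^{-1}y^{-\delta}\le\eta\,y^{1-\delta}+\eta^{1-\gamma}\tau^{-\gamma}y^{1-p}.
\]
Fix $\eta$ small and then $A$ large, so that the part of $E_{\delta,k}$ outside $\cK$ is absorbed. Using \eqref{eq:trap} inside $\cK$, we obtain
\begin{equation}\label{eq:timeweighted}
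\frac d{d\tau}\big(\tau^{\gamma_k}\widetilde\cE_k\big)+c\tau^{\gamma_k}\cB_k\les\gamma_k\tau^{\gamma_k-1}\cB_{k+1}+\tau^{\gamma_k}\int\mathfrak m\|F\|_k\,dy .
\end{equation}
The first term on the right is absent for $k=n$.

\textsc{The error in $\cK$:} By Proposition \ref{prop:structure} and \eqref{eq:trap}, it is $\les\beta(\cE_k+\cB_k)\les\beta\cE_k+\ve\cB_k$. The remaining error integrals are over $\cK^c$, where we use \eqref{eq:Fk}.

\textsc{The term $\ve\|\zeta\|_k$:} We have $\mathfrak m\les\|T\psi\|_k+y^{-1}\mu\|\zeta\|_k$ and
\begin{equation}\label{eq:Tzeta}
\int_{\cK^c}\|T\psi\|_k\|\zeta\|_k\,dy\le\int_{\cK^c}\big(y^{\delta-1}\|T\psi\|_k^2+y^{1-\delta}\|\zeta\|_k^2\big)\,dy\le\cB_k .
\end{equation}
This term therefore contributes $\les\ve\cB_k$.

\textsc{The terms $\beta\|w\|_k$ and $\ve\nu\beta\|\psi\|_k$:} By \eqref{eq:mu}, every function $\Phi\ge0$ satisfies
\[
\int_{\cK^c}\mathfrak m\,\Phi\,dy\les\big(\tau^{1/2}\cB_k^{1/2}+\cE_k^{1/2}\big)\Big(\int\mu\Phi^2\,dy\Big)^{1/2}.
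\]
For $\Phi=\|w\|_k$ the last integral is at most $\cE_k$. For $\Phi=\nu\|\psi\|_k$, the two bounds defining $\nu$ give $\mu\nu^2\le y^\delta+\tau^{\delta-\gamma}y^{\delta-1}$. By \eqref{eq:sup},
\[
\int\mu\nu^2\|\psi\|_k^2\,dy\les\cE_k+\tau^{1-\gamma}\cE_k\les\cE_k .
\]
Both terms therefore contribute $\les\beta\cE_k+\tau^{1/2}\beta\,\cE_k^{1/2}\cB_k^{1/2}$.

\textsc{The term $\ve\nu\|T\psi\|_k$:} We use the second bound for $\nu$ against the part $\tau^{-\gamma}y^{2-p}\|w\|_k$ of $\mathfrak m$, and the first bound against the rest. This gives
\[
\mathfrak m\,\nu\|T\psi\|_k\les y^{\delta-1}\|T\psi\|_k^2+\|T\psi\|_k\|\zeta\|_k+\tau^{\frac{\delta-\gamma}2}\big(\tau^{-\frac\gamma2}y^{1-\frac p2}\|w\|_k\big)\big(y^{\frac{\delta-1}2}\|T\psi\|_k\big).
\]
By \eqref{eq:Tzeta}, the contribution is $\les\ve\cB_k+\ve\tau^{(\delta-\gamma)/2}\cE_k^{1/2}\cB_k^{1/2}$.

\textsc{Conclusion:} Insert these bounds into \eqref{eq:timeweighted} and absorb $\cB_k$ by Young's inequality:
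\[
\frac d{d\tau}\big(\tau^{\gamma_k}\widetilde\cE_k\big)+c\tau^{\gamma_k}\cB_k\les\big(\beta+\tau\beta^2+\tau^{\delta-\gamma}\big)\tau^{\gamma_k}\widetilde\cE_k+\gamma_k\tau^{\gamma_k-1}\cB_{k+1}.
\]
The factor in parentheses has bounded integral, by \eqref{eq:betaint}, and $\gamma_k-1\le\gamma_{k+1}$. Gr\"onwall's inequality, applied for $k=n,n-1,n-2$ in turn, gives $\cX_k\les\ve_0^2$.

In case (H), apply \eqref{eq:linear} directly with $(q,k)=(p,n)$. The terms with $\nu$ are absent, and $y^{1-\delta}\le y^{2-p}$. The estimates above thus bound the error by
\[
C\big(\ve B_{p,n}+\beta E_{p,n}+\beta E_{p,n}^{1/2}B_{p,n}^{1/2}\big).
\]
Gr\"onwall's inequality gives $E_{p,n}\les\ve_0^2$.
\end{proof}

\subsection{Pointwise estimates}

Along a past-directed integral curve of $L$, the coordinate $y$ does not increase. Such a curve, started in an end, stays in that end and in $\cR$ until it meets $\Sigma_1$.

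\begin{lem}\label{lem:transport}
Let $\varphi\ge0$ be continuous on an end and Lipschitz along the integral curves of $L$, with
\[
L\varphi+V'\varphi\le C(\ve y+\beta)\varphi+\cS .
\]
Let $a\in[0,1]$, $d\ge0$ and $\varpi=y^{1-a}\tau^{-d}$. Suppose that $\varpi\varphi\les\ve'$ on $\Sigma_1$, and that $\varpi\cS\les\ve'(y+d/\tau)+\theta(\tau)$ with $\int|\theta|\,d\tau\les\ve'$. Then $\varpi\varphi\les\ve'$.
\end{lem}

\begin{proof}
By continuity we may assume $y>0$. We have $L\varpi=((1-a)V/y-2d/\tau)\varpi$, and $V'-V/y\ge cy$ by \eqref{eq:redshift}. For small $\ve$, the function $\rho=\frac c2y+2d/\tau$ therefore satisfies
\[
L(\varpi\varphi)+\rho\,\varpi\varphi\le C\beta\,\varpi\varphi+C\ve'\rho+C|\theta| .
\]
Integrate along $L$ with an integrating factor. The term $C\ve'\rho$ contributes $O(\ve')$ because of the damping $\rho$, and $\int\beta\,d\tau\les1$.
\end{proof}

\begin{prop}\label{prop:pointwise}
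We have $y\|w\|_m\les\ve_0$. In case \textup{(S)}, $\|w\|_m\les\ve_0\nu$ on the near side. In case \textup{(H)}, on the horizon end,
\begin{equation}\label{eq:wprime}
y|\bar w'|\les\ve\min\{1,(\tau y)^\sigma\}.
\end{equation}
\end{prop}

\begin{proof}
Away from the ends, $\|w\|_m\les\beta\les\ve_0$, by \eqref{eq:decay} and Propositions \ref{prop:structure} and \ref{prop:energy}. On the ends, \eqref{eq:P}, \eqref{eq:decay} and \eqref{eq:Flow} give
\begin{equation}\label{eq:wtransport}
(L+V')\|w\|_m\les(\ve y+\beta)\|w\|_m+\ve_0\tau^{-\sigma/2}.
\end{equation}
Apply Lemma \ref{lem:transport} with $\ve'=\ve_0$. On both ends take $(a,d)=(0,0)$. On the horizon end take also $(a,d)=(\delta,0)$ and $(a,d)=(\frac{\sigma+\delta}2,\frac\delta2)$. The hypothesis on the data holds because $a\le\sigma$. The hypothesis on the source follows, in the three cases, from
\[
y\tau^{-\sigma/2}\le y,\qquad y^{1-\delta}\tau^{-\sigma/2}\le y+\tau^{-\sigma/(2\delta)},\qquad y^{1-a}\tau^{-a}\le y+\tau^{-1}.
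\]
This proves the first two claims.

In case (H), regard $F$ as a function of $(x,\psi,Z\psi,w)$. By \eqref{eq:good}, \eqref{eq:B2} and \eqref{eq:B4}, its derivative with respect to $w$ is $O(\beta+\ve y)$ pointwise. All other terms in $F'$ are $O(\ve)$, since $Zw=O(\ve)$. Also $V'\ge0$ on the end. Hence \eqref{eq:P1} gives
\begin{equation}\label{eq:w1transport}
(L+V')\|w'\|_0\les(\ve y+\beta)\|w'\|_0+\ve .
\end{equation}
Lemma \ref{lem:transport}, with $\ve'=\ve$ and $(a,d)=(0,0)$ or $(\sigma,\sigma)$, yields \eqref{eq:wprime}.
\end{proof}

\subsection{The commuted estimate at the horizon}

This subsection concerns case (H) and takes place on the horizon end. We abbreviate $[\varphi]\doteq\|\varphi\|_{H^m}$. By \eqref{eq:mut} and \eqref{eq:decay},
\begin{equation}\label{eq:Wdecay}
[\chi W]\les\int\chi[W']\,dy+b\les\ve\tau^{\delta-\sigma/2}.
\end{equation}
Together with \eqref{eq:B2} and \eqref{eq:B4}, this gives $[w]+[\zeta]\les\ve$. Thus all coefficients in (H), and their first derivatives in $(y,\psi,Z\psi,w)$, are bounded in the algebra $H^m(S^2)$. Projecting \eqref{eq:P1} gives
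\begin{equation}\label{eq:W}
(L+2V')W'+(\Lap+2)W=\cS,\qquad\cS\doteq7UW+U'\Pi\psi+\Pi F' .
\end{equation}

\begin{lem}\label{lem:source}
Let $\Theta\doteq[Z\psi]+b$. Then $\Theta\les\beta+V\|w\|_m\les\beta+\ve y$, and
\begin{equation}\label{eq:source}
[\cS]\les\|\zeta\|_{m+1}+\ve\|W\|_{H^{m+1}}+(\beta+\ve y)[W']+\Theta|\bar w'| .
\end{equation}
\end{lem}

\begin{proof}
The bound for $\Theta$ follows from \eqref{eq:good}. The first two terms of $\cS$ are $\les[\zeta]$, since $U\les y$. Denoting partial derivatives by subscripts, we have
\[
(F^\sharp)'=F^\sharp_y+F^\sharp_\psi\,w+F^\sharp_{\Gamma\psi}\,\Gamma W+F^\sharp_{T\psi}\,Tw+F^\sharp_w\,(W'+\bar w').
\]
The form of $F^\sharp$ gives
\[
[F^\sharp_y]+[F^\sharp_\psi]\les[\zeta],\qquad[F^\sharp_{Z\psi}]\les[\zeta]+[w],\qquad[F^\sharp_w]\les[Z\psi]+[\psi]^2+y[\zeta]\les\Theta+y[\zeta].
\]
In the last step we used $[\psi]^2\les\|\psi\|_0^2+[\Gamma\psi]^2$ and \eqref{eq:square}. Moreover $[F]\les[\zeta]$, so solving \eqref{eq:P} for $Tw$ gives
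\[
[Tw]\les y^2\big([W']+|\bar w'|\big)+\|\zeta\|_{m+1}.
\]
By \eqref{eq:wprime}, both $y[\zeta]|\bar w'|$ and $([\zeta]+[w])y^2|\bar w'|$ are $\les[\zeta]$. Hence $[(F^\sharp)']$ is bounded by the right-hand side of \eqref{eq:source}.

It remains to treat $(yh)'=h(\tau,w)+yh_w(\tau,w)w'$. Before applying $\Pi$, we may subtract the spherically symmetric function $h(\tau,\bar w)+yh_w(\tau,\bar w)\bar w'$. Since $h$ vanishes to second order at $w=0$,
\[
[\Pi(yh)']\les\ve[W]+\ve y[W']+y|\bar w'|[W]\les\ve[W]+\ve y[W'].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:W}
In case \textup{(H)}, $\cW\les\ve_0^2$.
\end{prop}

\begin{proof}
\textsc{The linear estimate:} The operator $-(\Lap+2)$ is nonnegative on the range of $\Pi$. We may therefore apply Lemma \ref{lem:weighted} to each spherical harmonic of \eqref{eq:W}, with $j=2$ and $\varpi=\chi^2\mu_A$, where $\mu_A=\mu_1+A\mu_2$. Since $y\mu_A'\le3\mu_A$, \eqref{eq:redshift} gives
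\[
3\mu_AV'-\mu_A'V-2T\mu_A\ge cy\mu_A-2\gamma\tau^{-1}\mu_1+4\delta A\tau^{-1}\mu_2 .
\]
For $0<\eta<1$ we have $\tau^{-1}\mu_1\le\eta y\mu_1+\eta^{-2}\tau^{-1}\mu_2$. Fixing $\eta$ small and then $A$ large, we see that the right-hand side is $\gtrsim(y+\tau^{-1})\tilde\mu$.

Since $\mu_A'\sim y^{-1}\tilde\mu$, the angular bulk term controls $(\lambda-2)\chi^2y^{-1}\tilde\mu W^2$. We may replace $\lambda-2$ by $\lambda+1$, by applying \eqref{eq:hardy} to $\chi W$ with $a=1+\delta$ and $a=1-p$. On the support of $\chi'$ we have $V\gtrsim1$, so solving \eqref{eq:P} for $w'$ gives $[W']+\|W\|_{H^{m+1}}\les\|\zeta\|_{m+1}$. The cutoff errors are therefore $\les\tau^\gamma\cB_{n-2}$. Summing over harmonics with the weights $(1+\lambda)^m$, we obtain an energy $\widetilde\cE^W\sim\cE^W$ with
\begin{equation}\label{eq:Wenergy}
\frac{d\widetilde\cE^W}{d\tau}+c\cB^W\les\tau^\gamma\cB_{n-2}+\int\chi^2\tilde\mu[W'][\cS]\,dy .
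\end{equation}

\textsc{The first three terms of \eqref{eq:source}:} By Cauchy--Schwarz and $\tilde\mu\le\tau^\gamma\mu$, they contribute at most a constant times
\[
(\cB^W)^{1/2}(\tau^\gamma\cB_{n-2})^{1/2}+\ve\cB^W+\beta\cE^W .
\]

\textsc{The term $\Theta|\bar w'|$ for $\tau y\le1$:} We have $\Theta|\bar w'|\les\beta|\bar w'|+\|\zeta\|_m$, and the second summand has just been treated. In this region $\tilde\mu\les\mu_2$, so \eqref{eq:wprime} gives
\[
\int_{\tau y\le1}\tau\tilde\mu\,\beta^2|\bar w'|^2\,dy\les\ve^2\beta^2\tau^{1-2\delta+2\sigma}\int_0^{1/\tau}y^{\sigma-1}\,dy\les\ve^2\tau^{\gamma-\delta}\beta^2 .
\]
We pair this with the term $\tau^{-1}\tilde\mu[W']^2$ in $\cB^W$. By \eqref{eq:beta}, the contribution is $\les\ve(\cB^W+\tau^\gamma\cB_{n-2})$.

\textsc{The term $\Theta|\bar w'|$ for $\tau y\ge1$:} Now $\tilde\mu\les\mu_1$, so \eqref{eq:wprime} gives
\[
\int_{\tau y\ge1}\chi^2y^{-1}\tilde\mu\,\Theta^2|\bar w'|^2\,dy\les\ve^2\tau^\gamma\int\chi^2y^{\delta-1}\big([T\psi]^2+b^2+[\Gamma\psi]^2\big)\,dy .
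\]
The integrals of the first two terms are $\les\cB_{n-2}$. For the third, we use $(\Gamma\psi)'=\Gamma W$ and \eqref{eq:hardy} with $a=\delta-1$:
\[
\tau^\gamma\int y^{\delta-1}[\chi\Gamma\psi]^2\,dy\les\int\chi^2y^{-1}\mu_1\|W\|_{H^{m+1}}^2\,dy+\tau^\gamma\cB_{n-2}\le\cB^W+\tau^\gamma\cB_{n-2}.
\]
We pair this with the term $y\tilde\mu[W']^2$ in $\cB^W$. The contribution is again $\les\ve(\cB^W+\tau^\gamma\cB_{n-2})$.

\textsc{Conclusion:} After absorbing $\cB^W$, \eqref{eq:Wenergy} becomes
\[
\frac{d\widetilde\cE^W}{d\tau}+c\cB^W\les\beta\widetilde\cE^W+\tau^\gamma\cB_{n-2}.
\]
Initially, $\cE^W(1)\les\ve_0^2\int_0^1y^{1-\sigma}y^{2\sigma-2}\,dy\les\ve_0^2$. Gr\"onwall's inequality and Proposition \ref{prop:energy} finish the proof.
\end{proof}

\section{Completing the proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Propositions \ref{prop:energy}, \ref{prop:pointwise} and \ref{prop:W} improve \eqref{eq:B1}--\eqref{eq:B3}, and they improve \eqref{eq:B4} away from the horizon end. It remains to improve \eqref{eq:B4} on that end. By \eqref{eq:betaint}, we now have $\int\beta\,d\tau\les\ve_0$. Using \eqref{eq:good}, the bound $y\|w\|_m\les\ve_0$, Lemma \ref{lem:product} and $\ve^2=\ve_0$, we find
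\begin{align*}
\|\Lap\psi\|_{m-1}+U\|\psi\|_{m-1}&\les\|Z\psi\|_m+\ve_0y\les\beta+\ve_0y,\\
\|F\|_{m-1}&\les\|Z\psi\|_m+\|\psi\|_{m-1}^2+y\|w\|_{m-1}^2\les\beta+\ve_0y .
\end{align*}
So \eqref{eq:P} gives $(L+V')\|w\|_{m-1}\les\beta+\ve_0y$. Lemma \ref{lem:transport} with $(a,d)=(1,0)$ and $\theta=\beta$ yields $\|w\|_{m-1}\les\ve_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textsc{Global existence and decay:} Fix $v_f$. The quantities in \eqref{eq:B1}--\eqref{eq:B4} depend continuously on $\tau_f$, and on $\Sigma_1$ these bounds hold with $C\ve_0$ in place of $\ve$. For small $\ve_0$ we have $C\ve_0\le\ve/2$. By Proposition \ref{prop:improve}, the bounds therefore persist as long as the solution exists.

They control $\phi$ in $C^1(\cR)$, except possibly for $w$ on the horizon end in case (S). There, \eqref{eq:wtransport} and Gr\"onwall's inequality bound $\|w\|_m$ for bounded $\tau$, since the data are smooth up to $\Hp$. By Section \ref{sec:local}, the solution exists on $\cR(v_f/2,v_f)$. Letting $v_f\to\infty$, we obtain a smooth solution on $\mathcal D$.

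The estimates \eqref{eq:main1}--\eqref{eq:main3} follow from Propositions \ref{prop:improve} and \ref{prop:energy} and from \eqref{eq:decay}. For the integral in \eqref{eq:main3}, we use \eqref{eq:good}, \eqref{eq:betaint} and $V|_{\Hp}=0$.

\textsc{The horizon instability:} Let $|Q|=1$ in case (H). On $\Hp$ we have $y=V=V'=U=0$, so $2Tw=F-\Lap\psi$. By \eqref{eq:main3}, the bound \eqref{eq:square} now holds with $\ve_0$ in place of $\ve$. Hence $\|F\|_0\les\ve_0\beta$ on $\Hp$, and $\int_{\Hp}|T\bar w|\,d\tau\les\ve_0^2$. Thus $\bar w$ has a limit $w_\infty$ with the stated bound. By \eqref{eq:Wdecay} and \eqref{eq:main2}, $Y\phi=w-\psi$ converges to $w_\infty$ uniformly on $S^2$. Moreover $\zeta$ and $Zw$ tend to zero uniformly along $\Hp$.

The spherical mean of \eqref{eq:P1} on $\Hp$ therefore reads
\[
2T\bar w'=-2w_\infty+h(\tau,w_\infty)+o(1)+O\big(\beta\|w'\|_0\big).
\]
By \eqref{eq:w1transport}, $\|w'\|_0=O(\tau)$ on $\Hp$, with a constant depending on the data. Since $\beta$ is integrable, the integral of the last term over $[1,\tau]$ is $o(\tau)$. Finally, $|h(\tau,w_\infty)|\les|w_\infty|^2$, and $w'-Y^2\phi$ is bounded on $\Hp$. This proves \eqref{eq:main4}.
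\end{proof}

Theorems \ref{thm:roughH} and \ref{thm:roughS} follow from Theorem \ref{thm:main} and Lemma \ref{lem:examples}.

\appendix

\section{Proof of Theorem \ref{thm:sharp}}

Throughout, $|Q|=M=1$ and the data are spherically symmetric.

\begin{proof}[Proof of part 1]
We use Nirenberg's change of unknown; see \cite{Kla80}. The function $\phi$ solves the equation if and only if $\Psi\doteq r(e^\phi-1)$ solves \eqref{eq:P} with $F=0$. It suffices to find small data for which the global linear solution $\Psi$ satisfies $\Psi<-r$ somewhere.

Fix $\vartheta\in C_c^\infty((1,3))$ with $\vartheta\ge0$ and $\vartheta(2)=2$. For large $J$, prescribe $\Psi=0$ on the far side of $\Sigma_1$ and
\[
\Psi=\Psi_0(y)\doteq\vartheta\big(J^{-1}\log(1/y)\big)
\]
on the near side. Since $\Psi_0\ge0$, the function $\phi=\log(1+\Psi/r)$ is a smooth solution near $\Sigma_1$. Its data are therefore admissible. We have
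\[
y|\Psi_0'|\les J^{-1},\qquad\int y|\Psi_0'|^2\,dy\les J^{-1}.
\]
The functions $\Psi_j\doteq T^j\Psi|_{\Sigma_1}$ vanish on the far side and for $y\ge e^{-J}$. On the near side they satisfy
\[
2\Psi_{j+1}'=U\Psi_j-(V\Psi_j')',\qquad V=y^2(1-y)^2.
\]
By induction on $j$, the functions $(y\partial_y)^i\Psi_j$ and $(y\partial_y)^i\Psi_{j+1}'$ are bounded uniformly in $J$, for all $i,j\ge0$. Hence on $\Sigma_1$, for $\psi=r\log(1+\Psi/r)$ and $j\le n$,
\[
|T^j\psi|\les\mathbf 1_{\{y\le e^{-J}\}},\qquad|T^jw|\les|\Psi_0'|+\mathbf 1_{\{y\le e^{-J}\}}.
\]
It follows that $\|\mathring\phi\|_{0,n}\les J^{-1/2}$.

Proposition \ref{prop:linear} with $q=1$ bounds the energy $E_{1,0}$ of $\Psi$ by $CJ^{-1}$ for all time. In particular $\int\Psi^2\,dy\les J^{-1}$, and $|\Psi|\les J^{-1/2}$ on $\{r=\Lambda\}$. Let $\tau\mapsto y(\tau)$ be the outgoing null ray with $y(1)=e^{-2J}$, and let $\tau_J$ be the time at which it reaches $r=\Lambda$. Since $dy/d\tau=V/2\sim y^2$, we have $y(\tau)\les(1+\tau_J-\tau)^{-1}$.

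Set $d(\tau)\doteq\Psi(\tau,y(\tau))-\Psi(\tau,0)$, so that $d(1)=2$. The equation $(L\Psi)'=U\Psi$ gives
\[
\Big|\frac{d}{d\tau}d(\tau)\Big|=\frac12\Big|\int_0^{y(\tau)}U\Psi\,dy\Big|\les J^{-1/2}(1+\tau_J-\tau)^{-3/2}.
\]
Thus $d(\tau_J)=2+O(J^{-1/2})$, and so $\Psi(\tau_J,0)=-2+O(J^{-1/2})$. For large $J$ we obtain $\Psi<-r$ at a point of $\Hp$, and hence at nearby exterior points. This is incompatible with $e^\phi>0$.
\end{proof}

\begin{proof}[Proof of part 2]
By symmetry, $\cN(x,\xi\,dr)$ depends only on $(r,\xi)$. Hence \eqref{eq:hnc} is equivalent to $a\equiv0$. In that case Lemma \ref{lem:examples} and Theorem \ref{thm:main} apply to $\pm\cN$.

Suppose that $a\not\equiv0$. After replacing $\cN$ by $-\cN$ if necessary, we have $a(\xi)>0$ for small $\xi>0$. Take data $\ve_1\varphi$, where $\varphi(r)$ is a fixed smooth function supported near $r=1$ with $Y(r\varphi)=1$ at $r=1$. The transport equations on $\Sigma_1$ are nontrivial only on a compact interval. For small $\ve_1>0$ the data are therefore admissible, with $\|\ve_1\varphi\|^+_{\sigma,n}\les\ve_1$.

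Assume that the solution is global and satisfies \eqref{eq:main2} and \eqref{eq:main3}. It is spherically symmetric by uniqueness, so on $\Hp$
\[
2Tw=a(w-\psi)+O(\ve_1|T\psi|),\qquad w|_{\tau=1}=\ve_1 .
\]
The error term has integral $O(\ve_1^2)$. By \eqref{eq:main2}, there is $\tau_0$, independent of $\ve_1$, such that $|\psi|\le\ve_1/4$ for $\tau\ge\tau_0$. Since $a(\xi)=O(\xi^2)$, we have $w(\tau_0)=\ve_1+O(\ve_1^2)$. After $\tau_0$, the term $a(w-\psi)$ is positive as long as $w\ge\ve_1/2$. By continuity, $w\ge\ve_1-O(\ve_1^2)$ for all $\tau\ge\tau_0$. Then $w-\psi$ stays in $[\ve_1/4,C\ve_1]$, where $a$ has a positive lower bound. Hence $w\to\infty$ along $\Hp$, which contradicts \eqref{eq:main3}.
\end{proof}

\end{document}
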